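\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{THM}{Main Theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ak}{\mathcal{A}^{\mathrm{kar}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\ot}{\otimes}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ann}{\operatorname{ann}}
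\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}

\begin{document}

\title{Lattice models of algebraic groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich's Master Conjecture predicts that the spaces of functions on the $\FF_{q^n}$--points of varieties, with the operators given by correspondences, come from finite lattice models on a circle of length $n$. We determine for which connected algebraic groups the prediction holds for the Hopf algebra of functions: these are exactly the commutative ones. For a commutative group we construct a model. As an application, we obtain Kontsevich's higher-dimensional Weil conjecture, in every dimension, for systems of linear equations on the group. For a non-commutative group we show that the bond dimension has to grow exponentially with $n$.
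\end{abstract}

\maketitle

The number of $\FF_{q^n}$--points of a variety $X$ over $\FF_q$ is the supertrace of the $n$th power of a fixed matrix. It is thus the partition function of a finite lattice model on a circle with $n$ sites. In \cite[\S3]{Kon}, Kontsevich proposed that the same holds one categorical level higher. The space of functions on $X(\FF_{q^n})$ should be a summand of a tensor power $V^{\ot n}$, and each correspondence should act by a \emph{matrix product operator}, obtained by contracting $n$ copies of one finite tensor around the circle. Such spaces and operators form a tensor category $\Ak$, with a tensor functor $\phi_n$ to vector spaces for every $n\ge1$. His \emph{Master Conjecture} \cite[\S3.5]{Kon} asks for a tensor functor from the category of varieties and motivic correspondences to $\Ak$ whose composition with $\phi_n$ is, as a tensor functor, $X\mapsto\CC^{X(\FF_{q^n})}$. It would imply his two-dimensional and higher-dimensional Weil conjectures \cite[\S\S3.3--3.4]{Kon}, which concern partition functions only.

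A tensor functor preserves every algebraic structure that is described by operations and identities. In particular, the conjecture predicts that each algebraic group $G$ has a \emph{lattice model}, by which we mean a Hopf algebra $H$ in $\Ak$ with isomorphisms of Hopf algebras $\phi_n(H)\cong\CC^{G(\FF_{q^n})}$ for all $n$. In this paper we find all the connected groups for which this is so.

\begin{THM}[Theorems \ref{comm} and \ref{lower}]
A connected algebraic group over $\FF_q$, not necessarily affine, has a lattice model if and only if it is commutative.
\end{THM}

Both halves are proved in a stronger form. For a commutative group $G$, the model realizes all systems of linear equations on $G$, with coefficients polynomial in the Frobenius, as well as all characters of $G(\FF_q)$ composed with the norm. For a non-commutative group, we allow any embedding of $\CC^{G(\FF_{q^n})}$ as a summand of $V^{\ot n}$, with no translation invariance and no relation between different values of $n$. We show that one of the structure maps then has rank at least $q^{cn}$ across some cut of the circle, for all large $n$ in an arithmetic progression. In a lattice model these ranks would be bounded.

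\smallskip

The theorem has consequences in two directions. The Master Conjecture fails on any tensor subcategory containing a non-commutative connected group with its structure maps (Corollary \ref{master}). On the other hand, the higher-dimensional Weil conjecture holds for the linear models on any commutative group, in every dimension and on all graphs (Corollary \ref{weil}). We do not decide the two-dimensional and higher-dimensional Weil conjectures in general. Our obstruction concerns operators, and it does not exclude an equality of partition functions.

\smallskip

We now describe the two arguments and the earlier ideas that enter them.

For $G$ commutative, we first find a single $\Z[t]$--module $M$ with $G(\FF_{q^n})\cong M/(t^n-1)M$ for all $n$. Descriptions of this kind are familiar for tori, and are due to Lenstra \cite{Len} for elliptic curves. Points are then written as cyclic words of digits in base $t$, and equations are checked by propagating carries. Only finitely many carries occur, by a contraction property like the one used for self-similar groups \cite{Nek}. A point may have several expansions or none, and so we need local weights whose sum over the expansions of each point is exactly $1$. We obtain them by adapting Manning's inclusion--exclusion for periodic points of Markov codings \cite{Man}.

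The non-commutative half has a precedent in the theory of automatic structures: no infinite integral domain is automatic \cite{KNRS}, and a finitely generated group with an automatic presentation is virtually abelian \cite{OT}. There the elements are words, and one counts them. Here the basis of delta functions may sit in $V^{\ot n}$ in an arbitrary way, so we have to work with subspaces. A tensor power argument shows that all delta functions, and the characters of suitable abelian subquotients, have small rank across every cut. Non-commutativity then supplies a large group of bicharacters of small rank. We use these to compress many copies of a subspace localized near an interval into few copies of $V^{\ot n}$, which contradicts a dimension count. The compression is by universal hashing \cite{CW} with random phases. It is modelled on the hashing protocols of quantum information theory \cite{BDSW,Dev} and on sparse subspace embeddings \cite{ClW}. We prove the statement that we need.

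\medskip

The paper is organized as follows. Section \ref{conv} fixes notation and states the facts about algebraic groups that we quote. Section \ref{cat} defines the category $\Ak$ and the Schmidt rank. Section \ref{commsec} constructs the models of commutative groups. Section \ref{tamesec} produces the bicharacters in the non-commutative case, and Section \ref{compsec} uses them to prove the lower bound. Section \ref{appl} gives the applications.

\tableofcontents

\section{Conventions and terminology}\label{conv}

Throughout, $q$ is a power of a prime $p$. Algebraic groups are smooth and of finite type. Closed subgroups are reduced and are identified with their $\Fb$--points. We write $F$ for the Frobenius endomorphism of a group over $\FF_q$. For a finite set $X$, we write $\CC^X$ for the space of functions on $X$, with the Hermitian product for which the delta functions $\delta_x$ are orthonormal. Indicator functions are denoted by $\one$. Logarithms are to the base $2$.

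Besides the basic theory of affine groups \cite{Spr}, we use the following facts about a connected group $G$ over $\FF_q$.
\begin{itemize}
\item[(G1)] We have $G=G_\aff\cdot G_\ant$, where $G_\aff$ is the largest connected affine normal subgroup and $G_\ant$ is central \cite{Ros}. As the field is finite, $G_\ant$ is an abelian variety \cite{Ari,Bri}.
\item[(G2)] If $G$ is commutative, it is isogenous to a product of an abelian variety, a torus and Witt vector groups $W_r$. This follows from (G1) and the classification of commutative unipotent groups up to isogeny over a perfect field \cite[V, \S3]{DG}. Moreover each $F^n-1$ is an isogeny of $G$ \cite{Lang}.
\item[(G3)] Let $G$ be the product of an abelian variety and a torus. There is a monic $f\in\Z[t]$, with roots of absolute value $\sqrt q$ or $q$, which is the characteristic polynomial of $F$ on the Tate module $T_\ell G$ for every $\ell\ne p$. On the \'etale Tate module $T_pG$, the characteristic polynomial is the factor of $f$ whose roots are $p$--adic units. The squarefree part of $f$ annihilates $F$ \cite{Mum,Dem}.
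\item[(G4)] For any algebraic group $J$ over $\FF_q$, the ratio $|J(\FF_{q^n})|/q^{n\dim J}$ lies between two positive constants \cite{LW}.
\end{itemize}

\section{The category of lattice models}\label{cat}

In this section we recall Kontsevich's category, and isolate the property of its morphisms that will be used for the lower bound. See \cite{CPSV} for a survey of matrix product operators.

\subsection{Lattice functions}
Let $\Si$ be a finite set. A \emph{lattice function} on $\Si$ is a sequence of functions $\Si^n\to\CC$, $n\ge1$, of the form
$$(y_0,\dots,y_{n-1})\ \longmapsto\ \str(R_{y_0}\cdots R_{y_{n-1}}),$$
where the $R_y$ are even endomorphisms of a finite-dimensional super vector space $U$, the \emph{bond space}. Sums, negatives and products of lattice functions are lattice functions, by taking direct sums, parity changes and tensor products of bond spaces.

The category $\A$ has as objects the finite-dimensional complex vector spaces. A morphism $V\to V'$ is a sequence of linear maps $V^{\ot n}\to V'^{\ot n}$ whose matrix entries, in bases $\Si$ and $\Si'$, form a lattice function on $\Si\times\Si'$. This is a rigid tensor category. We write $\Ak$ for its idempotent completion and $\phi_n$ for the tensor functor that picks out the $n$th term.

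In \cite{Kon}, morphisms are classes in the Grothendieck group of finite-dimensional representations of a free algebra. We have identified the classes on which all $\phi_n$ agree. This only discards the representation in which every generator acts by zero, as the other composition factors are determined by the traces of non-empty words.

\subsection{Schmidt rank}
Let $\Ga$ be a finite group. A \emph{realization} of $\Ga$ on $V^{\ot n}$ is a pair of linear maps
$$\iota:\CC^\Ga\to V^{\ot n},\qquad \varrho:V^{\ot n}\to\CC^\Ga,\qquad \varrho\iota=\mathrm{id}.$$
A linear map $f:(\CC^\Ga)^{\ot a}\to(\CC^\Ga)^{\ot b}$ gives a tensor
$$\tilde f=\iota^{\ot b}f\varrho^{\ot a}\ \in\ \operatorname{Hom}(V^{\ot a},V^{\ot b})^{\ot n}.$$
For an interval $I\subset\{1,\dots,n\}$, let $\rk_I(f)$ be the rank of $\tilde f$ as an element of the tensor product of two spaces, namely the factors in $I$ and the factors outside $I$. The \emph{Schmidt rank} $\sr(f)$ is the maximum of $\rk_I(f)$ over all intervals. Functions on $\Ga^b$ are the case $a=0$.

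\begin{Def}
The \emph{bond rank} of a realization is the least integer $r\ge2$ that bounds the Schmidt ranks of the product, unit, coproduct, counit and antipode of $\CC^\Ga$.
\end{Def}

A lattice function with bond space $U$ has rank at most $(\dim U)^2$ across any interval, as one sees by expanding the supertrace at its two ends. Hence \emph{a lattice model of $G$ gives realizations of all the groups $G(\FF_{q^n})$, with a fixed $V$ and with bounded bond rank.}

\section{Commutative groups}\label{commsec}

In this section $G$ is connected and commutative, and is written additively. We present all the groups $G(\FF_{q^n})$ as quotients of one module, and then construct the model from digit expansions in that module.

\subsection{Contracting modules}
For a $\Z[t]$--module $M$, we write $M_n=M/(t^n-1)M$.

\begin{Def}
We call $M$ \emph{contracting} if $t$ and all $t^n-1$ are injective on $M$ with finite cokernel, and if for every finite $E\subset M$ there is a finite set $B(E)\subset M$ with the following property: every sequence $(c_j)_{j\ge0}$ with $tc_{j+1}-c_j\in E$ for all $j$ eventually stays in $B(E)$.
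\end{Def}

In particular, a periodic sequence of this kind lies entirely in $B(E)$.

There are two basic examples. The first is a lattice $\Lambda$ on which all eigenvalues of $t$ have absolute value greater than $1$, because $t^{-1}$ then contracts a norm on $\Lambda\ot\mathbb{R}$. The second is $W[t]$ for a finite abelian group $W$, because then $\deg c_{j+1}<\deg c_j$ as long as $\deg c_j$ exceeds the degrees occurring in $E$. Finite sums and finite index submodules of contracting modules are contracting.

\begin{prop}\label{module}
There is a contracting module $M$ with isomorphisms $M_n\cong G(\FF_{q^n})$ under which $t$ corresponds to $F$, and the projections $M_{nk}\to M_n$ correspond to the norm maps.
\end{prop}

\begin{proof}
Let $\TT(G)=\varprojlim_n G(\FF_{q^n})$, where $n$ is ordered by divisibility and the maps are the norms. This is a profinite module on which $t=F$ acts bijectively.

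Let $G'\to G$ be an isogeny with kernel $K$. The snake lemma for $F^n-1$ gives exact sequences
$$0\to K(\FF_{q^n})\to G'(\FF_{q^n})\to G(\FF_{q^n})\to K/(F^n-1)K\to0 .$$
They form an inverse system, with norms on the first three terms and projections on the last. As $K$ is finite, the first terms have limit $0$, and we get an exact sequence
$$0\to\TT(G')\to\TT(G)\to K\to0 .$$
For the isogeny $F^n-1$ of $G$, the last map is the projection onto $G(\FF_{q^n})$. So $t^n-1$ is injective on $\TT(G)$, and $\TT(G)_n=G(\FF_{q^n})$. For a general isogeny, $K$ is killed by some $t^n-1$, whence $(t^n-1)\TT(G)\subset\TT(G')$. Thus, for two isogenous groups, each of the two modules $\TT$ is isomorphic to an open submodule of the other.

For a contracting $M$, put $\widehat M=\varprojlim_nM_n$. It is the limit of all finite quotients of $M$ on which $t$ is bijective, and $\widehat M_n=M_n$. An open submodule $N\subset\widehat M$ has a preimage $M'\subset M$ of finite index, and $t$ is bijective on $M/M'$. A submodule $M''\subset M'$ of finite index therefore has $t$ bijective on $M'/M''$ if and only if $t$ is bijective on $M/M''$. It follows that $N=\widehat{M'}$. So it suffices to embed $\TT(G)$ as an open submodule in the completion of some contracting module. By (G2), there are two cases to consider.

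Let $G=W_r$ and $W=W_r(\FF_q)$. By the normal basis theorem and Nakayama's lemma, $W_r(\FF_{q^n})$ is free of rank one over $W[t]/(t^n-1)$. The norms are surjective, so they take generators to generators. The sets of generators are finite and non-empty, so there is a compatible family of them. Hence $\TT(G)\cong\widehat{W[t]}$.

Let $G$ be the product of an abelian variety and a torus. Multiplication by $F^n-1$ identifies the $\ell$--part of $G(\FF_{q^n})$, which is $(F^n-1)^{-1}T_\ell G/T_\ell G$, with $(T_\ell G)_n$, and it takes norms to projections. So $\TT(G)=\prod_\ell T_\ell G$, including $\ell=p$. Let $f$ be as in (G3), and let $\Lambda$ be a $t$--stable lattice in the semisimple $\QQ[t]$--module with characteristic polynomial $f$. Then $\Lambda$ is contracting, and $\widehat\Lambda=\prod_\ell\Lambda_\ell$, where $\Lambda_\ell$ is the largest summand of $\Lambda\ot\Z_\ell$ on which $t$ is invertible. By (G3), $T_\ell G$ and $\Lambda_\ell$ become isomorphic over $\QQ_\ell$, so the first is isomorphic to an open submodule of the second. For almost all $\ell$, both are modules over a product of discrete valuation rings, namely $\Z_\ell[t]$ modulo the squarefree part of $f$, and then they are isomorphic. This gives the required embedding.
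\end{proof}

\subsection{Digit expansions}
Fix a contracting module $M$. We index words by $\Z/n$, and define
$$\pi:M^n\to M_n,\qquad \pi(y)=\sum_{j=0}^{n-1}t^jy_j .$$

\begin{lem}\label{carry}
We have $\pi(y)=0$ if and only if $y_j=c_j-tc_{j+1}$ for some $c\in M^{\Z/n}$, and such a $c$ is unique. For every finite $E\subset M$, the function $\one[\pi(y)=0]$ is a lattice function on $E$.
\end{lem}

\begin{proof}
If $c$ exists, then $\sum t^jy_j=(1-t^n)c_0$. This determines $c_0$, and then all the $c_j$, as $1-t^n$ and $t$ are injective. Conversely, if $\sum t^jy_j=(1-t^n)c_0$, we take $c_j=\sum_{i=j}^{n-1}t^{i-j}y_i+t^{n-j}c_0$.

If all $y_j$ lie in $E$, then all $c_j$ lie in the finite set $B(-E)$. So the indicator is the trace of the product of the matrices $R_y(c,c')=\one[y=c-tc']$ indexed by that set.
\end{proof}

The next lemma is the main step of the construction.

\begin{lem}\label{weight}
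There are a finite set $\Si\subset M$ and a lattice function $w$ on $\Si$ such that
$$\sum_{y\in\Si^n,\ \pi(y)=a}w(y)=1\qquad\text{for all $n\ge1$ and all $a\in M_n$.}$$
\end{lem}

\begin{proof}
Choose a set $D$ of representatives for $M/tM$. Define $\partial:M\to M$ by the condition $m-t\partial(m)\in D$. Note that $\partial(m-tc)=\partial(m)-c$.

For $y\in M^n$, a \emph{band} for $y$ is a sequence $(C_j)_{j\in\Z/n}$ of non-empty finite subsets of $M$ such that $c\mapsto\partial(y_j+c)$ is a bijection $C_j\to C_{j+1}$ for each $j$. All the $C_j$ have the same size $k$, and going once around gives a permutation $\sigma$ of $C_0$. The \emph{sign} of the band is $(-1)^{k-1}\sgn(\sigma)$. We call the band \emph{based} if $0\in C_j$ for all $j$. Define
$$w(y)=\sum_{\text{based bands for }y}(-1)^{k-1}\sgn(\sigma)\,k^{-n}.$$

We first check that this is a finite sum and a lattice function. Follow two elements of $C_j$ along a band. Their differences form a periodic sequence $u_i$ with $tu_{i+1}-u_i\in D-D$, and hence lie in $B:=B(D-D)$. So in a based band, every $C_j$ is contained in $B$. Moreover $\partial(y_j)\in C_{j+1}$, so $y_j$ lies in $\Si:=D+tB$. Thus $w$ vanishes outside $\Si^n$. Let $U$ have a basis indexed by the subsets $C\subset B$ containing $0$, where $C$ has parity $|C|-1$, and choose an ordering of each $C$. If $c\mapsto\partial(y+c)$ is a bijection $C\to C'$, let $R_y(C,C')$ be its sign divided by $|C|$. Otherwise let $R_y(C,C')=0$. Then $w(y)=\str(R_{y_0}\cdots R_{y_{n-1}})$.

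Now fix $z\in M^n$ with $\pi(z)=a$. By Lemma \ref{carry}, the elements of $\pi^{-1}(a)$ are uniquely of the form $y_j=z_j+c_j-tc_{j+1}$. For such a $y$ we have
$$\partial(y_j+c)=\partial(z_j+c_j+c)-c_{j+1}.$$
So $(C_j)$ is a band for $y$ if and only if $(C_j+c_j)$ is a band for $z$, and the two have the same sign. A pair consisting of $y\in\pi^{-1}(a)$ and a based band for $y$ is therefore the same as a band for $z$ with one element $c_j$ marked in each of its $n$ sets. There are $k^n$ markings. Hence $\sum_{\pi(y)=a}w(y)$ is the sum of the signs of all bands for $z$.

Let $P:M\to M$ be the composition of the maps $c\mapsto\partial(z_j+c)$, for $j=0,\dots,n-1$. Since $M$ is contracting, every orbit of $P$ eventually stays in one fixed finite set. So $P$ has at least one cycle and has finitely many. The bands for $z$ correspond, through $C_0$, to the non-empty sets of cycles of $P$, and a set of $i$ cycles has sign $(-1)^{i-1}$. These signs add up to $1$.
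\end{proof}

\subsection{The model}
By a \emph{linear kernel} on $G^k$ we mean a sequence of functions on $G(\FF_{q^n})^k$ that is a finite product of functions of the following two types:
\begin{enumerate}
\item the indicator of an equation $f_1(F)x_1+\dots+f_k(F)x_k+g=0$, where $f_i\in\Z[t]$ and $g\in G(\FF_q)$;
\item a function $\theta(x_i+Fx_i+\dots+F^{n-1}x_i)$, where $\theta$ is a character of $G(\FF_q)$.
\end{enumerate}
If $k=a+b$, a kernel defines operators $\CC^{G(\FF_{q^n})^a}\to\CC^{G(\FF_{q^n})^b}$, by summing over the first $a$ variables.

\begin{thm}\label{comm}
Let $G$ be a connected commutative group over $\FF_q$. There is an object $H$ of $\Ak$, with isomorphisms $\phi_n(H)\cong\CC^{G(\FF_{q^n})}$, such that the operators defined by any linear kernel come from a morphism $H^{\ot a}\to H^{\ot b}$. In particular, $G$ has a lattice model.
\end{thm}

\begin{proof}
Take $M$ from Proposition \ref{module}, and $\Si$ and $w$ from Lemma \ref{weight}. Let $V=\CC^\Si$. Define $\iota:\CC^{M_n}\to V^{\ot n}$ and $\varrho:V^{\ot n}\to\CC^{M_n}$ by
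$$\iota(f)=f\circ\pi,\qquad \varrho(g)(a)=\sum_{\pi(y)=a}w(y)g(y).$$
Lemma \ref{weight} says that $\varrho\iota=\mathrm{id}$. If an operator $f$ has kernel $K$, then the matrix entries of $\iota^{\ot b}f\varrho^{\ot a}$ are
$$K\big(\pi(y^1),\dots,\pi(y^{a+b})\big)\,w(y^1)\cdots w(y^a).$$
We claim that these form a lattice function when $K$ is linear. It is enough to consider the pullback along $\pi$ of each type of factor.

For type (1), let $m\in M$ represent $g\in M_1$. The inclusion $G(\FF_q)\subset G(\FF_{q^n})$ takes $g$ to the norm of the class of $m$ in $M_n$, which is $\pi(m,\dots,m)$. So the equation reads $\pi(u)=0$, where $u_j=m+\sum_if_i(t)y^i_j$. Lemma \ref{carry} applies, as $u_j$ is a fixed function of the $j$th letters. For type (2), the pullback is $\prod_j\theta(y^i_j)$, with $\theta$ regarded as a character of $M$ through $M_1$. This proves the claim.

The identity has a linear kernel, so the operators $\iota\varrho$ define an idempotent of $V$ in $\A$. We let $H$ be its image. The product, unit, coproduct, counit and antipode have the linear kernels
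$$\one[x=y=z],\quad 1,\quad \one[x=y+z],\quad \one[x=0],\quad \one[x+y=0].$$
The Hopf algebra axioms hold in $\Ak$ because they hold after applying every $\phi_n$.
\end{proof}

\section{Tame functions}\label{tamesec}

We now turn to the obstruction. Fix a connected group $G$, and write $\FF=\FF_{q^n}$ and $\Ga=G(\FF)$. We consider arbitrary realizations of $\Ga$, and $r$ always denotes the bond rank.

\begin{Def}
A family of functions or operators, depending on $n$ and possibly on other choices, is \emph{tame} if there is a constant $c$ such that $\sr(f)\le r^c$ for every member $f$ and every realization.
\end{Def}

The aim of the section is Proposition \ref{bichar}, which finds a large tame family of bicharacters when $G$ is not commutative.

\subsection{Operations on functions}\label{ops}
The Schmidt rank is subadditive, and submultiplicative under composition and tensor product. It is not increased by scalar multiplication, by permutation of the variables or by partial traces. Indeed, the last two act separately on the factors in $I$ and on those outside $I$.

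The trace of multiplication by a function $f$ is $\sum_xf(x)$. So summation over $\Ga$ is a partial trace of the product, and has Schmidt rank at most $r$. Likewise, a partial trace of the coproduct is the function
$$y\longmapsto\sum_x\delta_x(xy)=|\Ga|\,\delta_1(y),$$
so $\sr(\delta_1)\le r$. Each of the following operations on a function of several variables thus multiplies its Schmidt rank by at most $r$:
\begin{itemize}
\item identifying two variables, or adding a dummy variable;
\item replacing a variable by its inverse, or by a product of two new variables;
\item summing over a variable.
\end{itemize}
In particular, an operator with $a$ inputs and kernel $K$ has Schmidt rank at most $r^{2a}\sr(K)$.

\begin{lem}\label{power}
Let $f_1,\dots,f_m\in\CC^\Ga$ be linearly independent. Suppose that $\sr\big(\sum_if_i^{\ot k}\big)\le R^k$ for all $k\ge1$. Then $\sr(f_i)\le R$ for each $i$.
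\end{lem}

\begin{proof}
Choose a linear form $\lambda$ that is $1$ on $f_i$ and $0$ on the other $f_j$. Applying it to the first variable of the sum gives $f_i^{\ot(k-1)}$. So for every interval $I$,
$$\rk_I(f_i)^{k-1}\le\sr(\lambda)R^k .$$
Now let $k$ tend to infinity, with $n$ and the realization fixed.
\end{proof}

We regard a function on a quotient of a subgroup of $\Ga$ as a function on $\Ga$, by pulling back and extending by zero.

\begin{cor}\label{chars}
\begin{enumerate}
\item The functions $\delta_g$, for $g\in\Ga$, are tame.
\item Let $K\lhd H$ be subgroups of $\Ga$ with tame indicators and with $H/K$ abelian. Then the characters of $H/K$ are tame.
\end{enumerate}
\end{cor}

\begin{proof}
We have
$$\sum_g\delta_g^{\ot k}=\prod_{i<k}\delta_1(x_ix_{i+1}^{-1}),\qquad
\sum_\xi\xi^{\ot k}=|H/K|\ \one_K(x_1\cdots x_k)\prod_{i\le k}\one_H(x_i),$$
where $\xi$ runs over the characters of $H/K$. Both are built from $O(k)$ tame functions by $O(k)$ of the operations above. Apply Lemma \ref{power}.
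\end{proof}

By (1), tameness is preserved under substitution of a fixed group word with arbitrary constants from $\Ga$. Call a closed subgroup $J\subset G$ \emph{equational} if it is defined by finitely many word equations with constants in $G(\Fb)$. Then $\one_{J(\FF)}$ is tame, provided that $\FF$ contains the constants. By noetherianity, any intersection of equational subgroups is equational. This applies to centralizers, and hence to centres of centralizers.

\subsection{Bicharacters}
Let $\B$ be a group of bicharacters $X\times Y\to\CC^\times$ of two finite abelian groups. For $z\in X$, we put
$$Y_z=\{y\in Y:\ \beta(z,y)=1\text{ for all }\beta\in\B\}.$$

\begin{prop}\label{bichar}
Suppose that $G$ is not commutative. There are constants $C$ and $n_0$ such that, for every multiple $n$ of $n_0$, there are subgroups $K\lhd H$ and $K'\lhd H'$ of $\Ga$, with abelian quotients $X=H/K$ and $Y=H'/K'$, and a group $\B$ of bicharacters of $X\times Y$, satisfying the following.
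\begin{enumerate}
\item The indicators of $K,H,K',H'$ and the elements of $\B$ are tame.
\item $|X|,|Y|\ge q^n/C$, and $Y$ has exponent at most $C$.
\item $|Y_z|\le C$ for every $z\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
We make finitely many choices over $\Fb$, and take $n_0$ so that all of them are defined over $\FF_{q^{n_0}}$. Let $Z$ be the centre of $G$.

\smallskip
\emph{Suppose first that $G$ is nilpotent}, of class $c\ge2$. The iterated commutator $[\dots[[x_1,x_2],x_3],\dots,x_c]$ takes values in $Z$, is a homomorphism in each variable, and is not trivial. Fixing suitable values of $x_3,\dots,x_c$, we get a word with constants that defines a non-trivial bimultiplicative map
$$\gamma:G\times G\to Z .$$
For $u\in G$, let $\ann(u)=\{y:\gamma(u,y)=1\}$. Among the finite intersections $J$ of such subgroups, including $G$ itself, choose one that is minimal subject to $\gamma(G,J^0)\ne1$. Here $J^0$ is the identity component. Put
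$$N=\{x\in G:\gamma(x,J)=1\},\qquad N'=\{y\in J:\gamma(G,y)=1\}.$$
The subgroups $J$, $N$, $N'$ and $Z$ are equational. We take
$$X=G(\FF)/N(\FF),\qquad Y=J(\FF)/N'(\FF),$$
and let $\B$ consist of the functions $\chi\circ\gamma$, with $\chi$ a character of $Z(\FF)$. Then (1) follows from Corollary \ref{chars}.

As $\gamma(G,J^0)\neq1$, we have $\dim N<\dim G$ and $\dim N'<\dim J$. The lower bounds in (2) follow from (G4). If $x\in G$ has order $e$ prime to $p$, then $\gamma(x,G)$ is a connected subgroup of the $e$--torsion of $Z$, which is finite. Hence $x\in N$. Every element of $G(\Fb)$ has finite order, so every point of the connected commutative group $G/N$ has $p$--power order. This group is therefore unipotent, and has a finite exponent $e'$. For $y\in J$ we get $\gamma(x,y^{e'})=\gamma(x^{e'},y)=1$ for all $x$. So $e'$ kills $Y$, which completes (2).

For (3), let $z$ be the class of $u\in G(\FF)\setminus N$. Then $J\cap\ann(u)$ is a proper subgroup of $J$. By minimality, its identity component lies in $N'$. Now $Y_z=(J\cap\ann(u))(\FF)/N'(\FF)$, so $|Y_z|$ is at most the number of components of $J\cap\ann(u)$. These groups are the fibres of a morphism of finite type to $G$, so their number of components is bounded independently of $u$.

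\smallskip
\emph{Suppose now that $G$ is not nilpotent.} By (G1), neither is $G_\aff$. Let $T$ be a maximal torus of $G_\aff$. Its centralizer in $G_\aff$ is the nilpotent group $T\times C_u$, with $C_u$ unipotent. So $T$ is not central, and it has a non-zero weight on the Lie algebra of $G_\aff$. Choose a cocharacter of $T$ that is positive on this weight. The elements of $G_\aff$ that it contracts to $1$ form a non-trivial connected unipotent subgroup $U$ normalized by $T$ \cite[\S2.1]{CGP}. The connected solvable group $TU$ has a normal subgroup $L\subset U$ isomorphic to $\mathbb G_a$ \cite[6.3.4]{Spr}. Fix an isomorphism $\ell:\mathbb G_a\to L$. The torus acts on $L$ by a character $\alpha$, which is not trivial because $L$ is contracted.

The subgroup $L$ need not be equational, so we reach it through an orbit. Let $A$ be the centre of the centralizer of $T$ in $G$. It is equational, and $T\subset A\subset Z\cdot T\cdot C_u$. Let $e$ be a power of $p$ that kills $C_u$. Then $a^e\in ZT$ for all $a\in A$, and there is a homomorphism $\mu:A(\FF)\to\FF^\times$ with
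$$a^e\ell(x)a^{-e}=\ell(\mu(a)x).$$
Its image contains $\alpha(T(\FF))^e$. As $T$ is split over $\FF$, the image has index bounded independently of $n$. Let $c_1,\dots,c_s$ represent its cosets. Then
$$\one_{L(\FF)}(x)=\delta_1(x)+\frac1{|\ker\mu|}\sum_{i=1}^s\ \sum_{a\in A(\FF)}\delta_1\big(x^{-1}a^e\ell(c_i)a^{-e}\big),$$
and this is tame.

Take $X=Y=L(\FF)$, with $K$ and $K'$ trivial. Fix a non-trivial additive character $\psi$ of $\FF$. For $c\in\FF$, the characters $\psi_c(\ell(y))=\psi(cy)$ are tame by Corollary \ref{chars}. Let $\B$ consist of the bicharacters $\beta_c(\ell(x),\ell(y))=\psi(cxy)$. As functions on $\Ga^2$ they are given by
\begin{align*}
\beta_c(x,y)={}&\delta_1(x)\one_{L(\FF)}(y)\\
&+\frac1{|\ker\mu|}\sum_{i=1}^s\ \sum_{a\in A(\FF)}\delta_1\big(x^{-1}a^e\ell(c_i)a^{-e}\big)\,\psi_{cc_i}(a^eya^{-e}),
\end{align*}
so they are tame as well. Finally $|Y|=q^n$, the exponent of $Y$ is $p$, and $Y_z=0$ for $z\ne0$.
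\end{proof}

\section{The lower bound}\label{compsec}

The proof of the lower bound compares two estimates. Lemma \ref{local} finds a large subspace of $\CC^X$ that is almost supported on one interval. Proposition \ref{compress} maps a tensor power of any small subspace, without much loss, to a space of functions of far fewer variables. Neither statement involves the group $G$.

\subsection{Localized subspaces}

\begin{lem}\label{local}
Let $E$ be an endomorphism of $V_1\ot\dots\ot V_N$. Write $V_i'$ for the tensor product of the factors other than $V_i$. Suppose that, for each $i$, $E$ has rank at most $R$ as an element of $\operatorname{End}(V_i)\ot\operatorname{End}(V_i')$. Then there are an index $i$, a subspace $W\subset V_i'$ with $\dim W\le R$, and a subspace $S\subset\operatorname{Im}(E)\cap(V_i\ot W)$ with
$$\dim S\ge(\rk E)^{1/N}/R .$$
\end{lem}

\begin{proof}
Let $s$ be the largest dimension of $E(V_i\ot v)$, over all $i$ and all $v\in V_i'$. Fix $i$, and write $E=\sum_\alpha A_\alpha\ot B_\alpha$ with at most $R$ terms and with the $B_\alpha$ linearly independent. For $v\in V_i'$ and a linear form $\lambda$ on $V_i'$, the operator $\sum_\alpha\lambda(B_\alpha v)A_\alpha$ has rank at most $s$. By the independence of the $B_\alpha$, these operators span the same space as the $A_\alpha$. So the sum $U_i$ of the images of the $A_\alpha$ has dimension at most $Rs$.

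The image of $E$ lies in $U_i\ot V_i'$ for every $i$, hence in $U_1\ot\dots\ot U_N$. Therefore $\rk E\le(Rs)^N$. Now take $S=E(V_i\ot v)$ of dimension $s$, and let $W$ be spanned by the vectors $B_\alpha v$.
\end{proof}

\subsection{Compression}

\begin{prop}\label{compress}
Let $C,\kappa\ge1$ and $0<\varepsilon<1$. There are positive integers $k,b,m,Q_0$ with $m\le\varepsilon k$, and a real number $\tau>0$, with the following property.

Let $X,Y$ be finite abelian groups with $|Y|\ge Q_0$ and $|X|\le|Y|^\kappa$, such that $Y$ has exponent at most $C$. Let $\B$ be a group of bicharacters of $X\times Y$ with $|Y_z|\le C$ for all $z\ne0$. Let $S\subset\CC^X$ have dimension $s$, with $1\le s\le|Y|^\tau$. Then there exist
\begin{itemize}
\item an integer $0\le j\le\kappa k$ and a character $\xi$ of $X^k$,
\item characters $\theta_1,\dots,\theta_b$ and $\omega_1,\dots,\omega_j$ of $Y$,
\item elements $\beta_{ai}\in\B$, for $1\le a\le j+m$ and $1\le i\le k$,
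\end{itemize}
such that, for $Y'=\bigcap\ker\theta_i$, the operator $\Pi:\CC^{X^k}\to\CC^{Y^m}$ with kernel
$$\Pi(x;y_{j+1},\dots,y_{j+m})=\xi(x)\sum_{y_1,\dots,y_j\in Y}\ \prod_{a=1}^j\omega_a(y_a)\prod_{a=1}^{j+m}\Big(\one_{Y'}(y_a)\prod_{i=1}^k\beta_{ai}(x_i,y_a)\Big)$$
has rank at least $s^k/2$ on $S^{\ot k}$.
\end{prop}

The sums over $y_1,\dots,y_j$ restrict a function to a random coset, on which few of its typical points survive. The remaining variables separate these points. Passing to $Y'$ removes the effect of the small subgroups $Y_z$.

\begin{proof}
Put $\eta=1/100$ and $\tau=\varepsilon/12$. Choose an integer $k\ge\max\big(8/\varepsilon,\,3\kappa^2/(\eta\tau^2)\big)$, and let $m=\lceil6\tau k\rceil+3$. Then $m\le\varepsilon k$. Choose $b$ with $C^{\kappa k+1}2^{-b}\le\eta$. The number $Q_0\ge8$ is chosen in Step 3. We write $\sigma=s^k$ and $\Delta=|Y|^{\tau k}$, so that $\sigma\le\Delta$.

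\smallskip
\emph{Step 1: typical points.}
For $x\in X^k$, let $v_x$ be the orthogonal projection of $\delta_x$ to $S^{\ot k}$. Then $\sum_xv_xv_x^*$ is the identity of $S^{\ot k}$, and $\nu(x)=\|v_x\|^2/\sigma$ is a probability distribution. It is the $k$th power of a distribution $\nu_1$ on $X$.

Under $\nu_1$, the variable $-\log\nu_1$ exceeds $\log|X|+u$ with probability at most $2^{-u}$. Its second moment is therefore at most
$$2(\log|X|)^2+9\le3\kappa^2(\log|Y|)^2 .$$
Let $h\le\kappa k\log|Y|$ be the entropy of $\nu$, and put
$$\Omega=\{x\in X^k:\ 2^{-h}/\Delta\le\nu(x)\le2^{-h}\Delta\}.$$
By Chebyshev's inequality, $\nu(\Omega)\ge1-3\kappa^2/(\tau^2k)\ge1-\eta$. Also $|\Omega|\le2^h\Delta$. The operator $A=\sum_{x\in\Omega}v_xv_x^*$ satisfies $0\le A\le1$ and $\tr(1-A)\le\eta\sigma$.

Let $j$ be the largest integer $j\ge0$ with $|Y|^j\le\eta2^h/\Delta^2$, and put $j=0$ if there is none. In both cases $j\le\kappa k$ and
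\begin{equation}\label{size}
|\Omega|\le\eta^{-1}\Delta^3|Y|^{j+1}.
\end{equation}

\smallskip
\emph{Step 2: the random operator.}
Choose $\xi$ and all $\theta_i$, $\omega_a$ and $\beta_{ai}$ independently and uniformly. Let $W$ be the character group of $Y'$. Its order $w$ satisfies $|Y|C^{-b}\le w\le|Y|$. Define homomorphisms
$$h_a:X^k\to W,\qquad h_a(x)=\prod_i\beta_{ai}(x_i,-)\big|_{Y'} .$$
For $z\in X^k$ non-zero, the group $Y_z:=\bigcap_iY_{z_i}$ has order at most $C$. Given $Y'$, the element $h_a(z)$ is uniformly distributed in a subgroup of $W$ whose annihilator is $Y'\cap Y_z$. Hence
\begin{equation}\label{coll}
\Pr[\,h_a(z)=1\mid Y'\,]=|Y'\cap Y_z|/w ,
\end{equation}
and these events are conditionally independent for different $a$.

Let $\chi_x$ equal $w^j$ if $h_a(x)\,\omega_a|_{Y'}=1$ for all $a\le j$, and $0$ otherwise. Define $\Pi':\CC^{X^k}\to\CC^{W^m}$ by
$$\Pi'\delta_x=\sqrt{\chi_x}\ \xi(x)\ \delta_{(h_{j+1}(x),\dots,h_{j+m}(x))}.$$
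By orthogonality of characters, $\Pi$ is a non-zero multiple of $\Pi'$, followed by the Fourier transform $\CC^{W^m}\cong\CC^{Y'^m}$ and extension by zero. So it suffices to bound the rank of $\Pi'$.

Averaging over the $\omega_a$ gives $\EE\chi_x=1$ and $\EE\chi_x^2\le|Y|^j$. A non-zero element of $Y$ lies in $Y'$ with probability at most $2^{-b}$. So for $x\ne x'$, equation \eqref{coll} gives
$$\EE\,\chi_x\chi_{x'}=\EE\,|Y'\cap Y_{x-x'}|^j\le1+C^{j+1}2^{-b}\le1+\eta .$$

\smallskip
\emph{Step 3: three estimates.}
Norms of operators below are Hilbert--Schmidt norms on $S^{\ot k}$.

(a) Let $N=\sum_{x\in\Omega}\chi_xv_xv_x^*$. If $j=0$, then $N=A$. Otherwise,
\begin{align*}
\EE\|N-A\|^2&=\sum_{x,x'\in\Omega}(\EE\chi_x\chi_{x'}-1)\,|\langle v_x,v_{x'}\rangle|^2\\
&\le|Y|^j\sum_{x\in\Omega}\|v_x\|^4+\eta\|A\|^2\ \le\ |Y|^j\sigma^22^{-h}\Delta+\eta\sigma\ \le\ 2\eta\sigma .
\end{align*}
The last inequality uses $\sigma\le\Delta$ and the choice of $j$.

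(b) Write $\Pi'=\Pi_0+\Pi_1$, where $\Pi_0=\Pi'\one_\Omega$. Averaging over $\xi$ removes all cross terms, so
$$\EE\|\Pi_1\|^2=\sum_{x\notin\Omega}\|v_x\|^2\le\eta\sigma .$$

(c) A \emph{collision} is a pair of distinct points $x,x'\in\Omega$ such that $\chi_x\chi_{x'}\ne0$ and $h_a(x)=h_a(x')$ for all $a>j$. Given $Y'$, a fixed pair collides with probability at most $w^{-j}(C/w)^{j+m}$. By \eqref{size} and the choice of $m$, the probability that some collision occurs is at most
$$C'\,|\Omega|^2\,|Y|^{-2j-m}\le C'\eta^{-2}\Delta^6|Y|^{2-m}\le C'\eta^{-2}|Y|^{-1},$$
where $C'$ depends only on $C,\kappa,k,b,m$. We choose $Q_0$ so that this is at most $1/4$.

\smallskip
\emph{Step 4: the rank.}
By Markov's inequality, there is a choice with no collision and with
$$\|N-A\|^2\le8\eta\sigma,\qquad\|\Pi_1\|^2\le4\eta\sigma .$$
As there is no collision, $\|\Pi_0f\|^2=\langle Nf,f\rangle$ for $f\in S^{\ot k}$. Let $P$ be the orthogonal projection onto the kernel of $\Pi'$ in $S^{\ot k}$. On this kernel $\Pi_0=-\Pi_1$, so $\tr(PN)\le4\eta\sigma$. Hence
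$$\tr P=\tr P(1-A)+\tr P(A-N)+\tr PN\le\eta\sigma+\sqrt{8\eta}\,\sigma+4\eta\sigma<\sigma/2 ,$$
which proves the proposition.
\end{proof}

\subsection{Exponential growth of the bond rank}

\begin{thm}\label{lower}
Let $G$ be a connected non-commutative group over $\FF_q$, and let $V$ be a finite-dimensional complex vector space. There are $c>0$ and $n_1\ge1$ such that, for all sufficiently large multiples $n$ of $n_1$, every realization of $G(\FF_{q^n})$ on $V^{\ot n}$ has bond rank at least $q^{cn}$. In particular, $G$ has no lattice model.
\end{thm}

\begin{proof}
Let $v=\dim V$, and choose $0<\varepsilon<1$ with $v^\varepsilon\le q^{1/2}$. Take $C$ and $n_0$ from Proposition \ref{bichar}, and let $\kappa=\dim G+1$. Take $k,b,m,\tau$ from Proposition \ref{compress}. Fix an integer $N\ge2/\tau$, and put $n_1=Nn_0$. Let $n=Nl$ be a large multiple of $n_1$, and consider a realization with bond rank $r$. Below, $O(1)$ denotes a constant depending only on $G$ and $v$.

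Let $X=H/K$, $Y$ and $\B$ be as in Proposition \ref{bichar}. The operator $E$ with kernel $\one_H(x)\one_K(x^{-1}y)$ is tame and has image $\CC^X$. Cut $\{1,\dots,n\}$ into $N$ intervals of length $l$, and apply Lemma \ref{local} to $\tilde E$. We get an interval $I$, a subspace $W\subset V^{\ot I^c}$ of dimension at most $r^{O(1)}$, and a subspace $S\subset\CC^X$ with
$$\iota(S)\subset V^{\ot I}\ot W,\qquad s:=\dim S\ \ge\ q^l/r^{O(1)}.$$
Here we used $|X|\ge q^n/C$ and $r\ge2$. After shrinking $S$, we may assume that $s\le q^l$.

For large $n$ we have $q^l\le|Y|^\tau$, $|Y|\ge Q_0$ and, by (G4), $|X|\le|Y|^\kappa$. So Proposition \ref{compress} gives an operator $\Pi$ with
\begin{equation}\label{big}
\dim\Pi(S^{\ot k})\ \ge\ s^k/2\ \ge\ q^{lk}/r^{O(1)}.
\end{equation}

Regard $\Pi$ as an operator $(\CC^\Ga)^{\ot k}\to(\CC^\Ga)^{\ot m}$. Sums over $X$ and $Y$ then become sums over $\Ga$, up to non-zero scalars. The $\beta_{ai}$ and all characters of $X$ and $Y$ are tame, by Proposition \ref{bichar} and Corollary \ref{chars}. The function $\one_{Y'}$ is a product of $b$ functions, each an average of at most $C$ characters, so it is tame as well. The formula for $\Pi$ combines $O(1)$ of these functions by $O(1)$ operations from Section \ref{ops}. Hence $\sr(\Pi)\le r^{O(1)}$.

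Write $\tilde\Pi=\sum_\alpha A_\alpha\ot B_\alpha$ with $r^{O(1)}$ terms, where $A_\alpha$ acts on the factors in $I$ and $B_\alpha$ on the others. Then
$$\iota^{\ot m}\,\Pi(S^{\ot k})\ \subset\ (V^{\ot I})^{\ot m}\ot\sum_\alpha B_\alpha(W^{\ot k}).$$
Since $m\le\varepsilon k$, it follows that
\begin{equation}\label{small}
\dim\Pi(S^{\ot k})\ \le\ v^{lm}r^{O(1)}\ \le\ q^{lk/2}r^{O(1)}.
\end{equation}
Comparing \eqref{big} and \eqref{small} gives $r^{O(1)}\ge q^{lk/2}=q^{nk/2N}$, as required. The last assertion follows because a lattice model has bounded bond rank.
\end{proof}

\section{Applications}\label{appl}

We end by translating the two halves of the Main Theorem into statements about the conjectures of \cite{Kon}. Let $\C_{\FF_q}$ be Kontsevich's tensor category of motivic function spaces. We only need to know that varieties are objects of it, that their subvarieties and rank one character sheaves give morphisms, and that it has tensor functors $\phi_n$ which take $X$ to $\CC^{X(\FF_{q^n})}$ and a morphism to the operator with the corresponding kernel.

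\subsection{The Master Conjecture}
An algebraic group is a Hopf algebra in $\C_{\FF_q}$. Its structure maps are given by the graphs of the diagonal, the map to a point, the multiplication, the identity element and the inversion.

\begin{cor}\label{master}
Let $\C\subset\C_{\FF_q}$ be a tensor subcategory containing a connected non-commutative group $G$ and its five structure maps. There is no tensor functor $\Phi:\C\to\Ak$ with isomorphisms of tensor functors $\phi_n\Phi\cong\phi_n$ for all $n$. In particular, the Master Conjecture fails over every finite field.
\end{cor}

\begin{proof}
The object $\Phi(G)$ would be a lattice model of $G$, contradicting Theorem \ref{lower}.
\end{proof}

For example, a connected reductive group has a lattice model if and only if it is a torus. The Heisenberg group has none, although its centre and its abelianization do. Since the Heisenberg group is built from the ring operations of the affine line, these operations cannot be realized together in $\Ak$ either.

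\subsection{The higher-dimensional Weil conjecture}
\emph{Boltzmann data} of dimension $d$ in a rigid tensor category consist of objects $X_1,\dots,X_d$ and an endomorphism $R$ of $X_1\ot\dots\ot X_d$. Let $\Theta$ be a finite set with permutations $\sigma_1,\dots,\sigma_d$. Place a copy of $R$ at each $x\in\Theta$, and join its $i$th output to the $i$th input of the copy at $\sigma_i(x)$. The value of this closed diagram is the \emph{partition function} $Z_R(\Theta)$.

The higher-dimensional Weil conjecture \cite[\S3.4]{Kon} asserts that, for Boltzmann data $R$ of dimension $d-1$ in $\C_{\FF_q}$, there are Boltzmann data $R'$ of dimension $d$ in finite-dimensional complex super vector spaces such that
\begin{equation}\label{Z}
Z_{\phi_n(R)}(\Theta)=Z_{R'}(\Theta\times\Z/n)\qquad\text{for all }n\ge1,
\end{equation}
whenever $\Theta$ is a finite quotient of $\Z^{d-1}$. The last permutation on the right is the rotation of $\Z/n$.

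\begin{cor}\label{weil}
Let $G$ be a connected commutative group over $\FF_q$, and let $d\ge2$. Let $X_i=G^{a_i}$ for $i<d$, and let $R$ be an integer combination of linear kernels. Then there are Boltzmann data $R'$ satisfying \eqref{Z} for every finite set $\Theta$ with $d-1$ permutations, commuting or not.
\end{cor}

\begin{proof}
Let $V$, $\iota$ and $\varrho$ be as in the proof of Theorem \ref{comm}, and put $V_i=V^{\ot a_i}$ and $a=\sum a_i$. By that theorem, the operators $\iota^{\ot a}\phi_n(R)\varrho^{\ot a}$ form an endomorphism of $V_1\ot\dots\ot V_{d-1}$ in $\A$. Let $V_d$ be a bond space for it. Its defining matrices make up an even endomorphism $R'$ of $V_1\ot\dots\ot V_d$.

To evaluate $Z_{R'}(\Theta\times\Z/n)$, we contract first along the circles $\{x\}\times\Z/n$. This leaves the diagram $\Theta$ with the operator $\iota^{\ot a}\phi_n(R)\varrho^{\ot a}$ at every vertex. As $\varrho\iota=\mathrm{id}$, its value is $Z_{\phi_n(R)}(\Theta)$.
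\end{proof}

\end{document}
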